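\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}[2]{\mathbb{H}_{#1}(#2)}
\newcommand{\hk}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\title{Averages of admissible metrics over cubes\\ and discreteness criteria of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Vershik, Zatitskiy and Petrov proved that an automorphism has discrete spectrum if and only if the averages of an admissible metric have bounded $\eps$-entropy. We show that this is the first case of a classification valid for all measure-preserving actions of countable abelian groups, ergodic or not. Average the metric over an $m$-dimensional Hilbert cube in the group and take the largest possible $\eps$-entropy. For an action of finite order $d\ge2$ it equals $\frac{r}{2(d-2)!}m^{d-1}\log m+O(m^{d-1})$, provided that an integer invariant $r$, the rank, is finite. We also describe the growth when the rank or the order is infinite. In particular, an ergodic automorphism is an inverse limit of $d$-step nilsystems if and only if this entropy is $o(m^d\log m)$ for every $\eps$.
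\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an automorphism of a Lebesgue space $(X,\mu)$, and let $\rho$ be a summable admissible metric on $X$. The main theorem of Vershik, Zatitskiy and Petrov \cite{VZP} says that the spectrum of $T$ is discrete exactly when the metrics
$$\rho_n^{av}(x,y)=\frac1n\sum_{i=0}^{n-1}\rho(T^ix,T^iy)$$
have bounded $\eps$-entropy for each $\eps$. For partitions and ergodic $T$ this goes back to Ferenczi \cite{Fer}. The criterion has since been connected with mean equicontinuity \cite{HLTXY}, and extended to amenable groups \cite{YZZ}, to individual partitions \cite{LYZ}, and to isometric extensions \cite{Lott}; see also the survey \cite{VVZ}. Ordinary averages show no gap above the bounded case: their entropy can tend to infinity arbitrarily slowly \cite{Zat,CK}.

Discrete spectrum is the first level of a hierarchy. For ergodic automorphisms, its $d$th level consists of the inverse limits of $d$-step nilsystems \cite{HK}. The purpose of this paper is to extend the entropy criterion to every level. The starting point is that $\rho^{av}_{2^m}$ arises from $\rho$ in $m$ steps, each replacing a metric by the half-sum of itself and its shift, by $1,2,\dots,2^{m-1}$ in turn. We allow arbitrary shifts. For an action of a countable abelian group $G$ and $a\in G^m$, put
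\begin{equation}\label{phi}
\rho_a(x,y)=\frac1{2^m}\sum_{\omega\in\{0,1\}^m}\rho(T^{\omega\cdot a}x,T^{\omega\cdot a}y),
\qquad \Phi_\rho(m,\eps)=\sup_{a\in G^m}\Ent{\eps}{\rho_a},
\end{equation}
where $\omega\cdot a=\sum\omega_ia_i$. The function $\Phi_\rho$ is bounded in $m$ for every $\eps$ if and only if the entropies of the ordinary averages are bounded (Proposition~\ref{folner}). When it is unbounded, its growth turns out to be very restricted.

Our main result (Theorem~\ref{main}) describes this growth for every action, with no ergodicity assumption. For an ergodic automorphism it says, in particular, the following. {\it If $T$ is an inverse limit of $d$-step nilsystems, where $d\ge2$ is as small as possible, and its top structure group has finite dimension $r$, then $r\geq1$, and for every admissible metric and every small $\eps$,
$$\Phi_\rho(m,\eps)=\frac{r}{2(d-2)!}\,m^{d-1}\log m+O(m^{d-1}).$$
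If $T$ is not generated by its nilfactors, then $\Phi_\rho(m,\eps)$ has order $2^m$.} Thus the entropy recovers both the step and the dimension. The discreteness criterion itself acquires a sharp gap: the spectrum of an arbitrary automorphism is discrete as soon as $\liminf_m\Phi_\rho(m,\eps)/(m\log m)<1/2$ for all $\eps$.

The closest earlier results of higher order that we know are topological. Dong, Donoso, Maass, Shao and Ye \cite{DDMSY} related inverse limits of minimal nilsystems to the absence of combinatorial independence along Hilbert cubes (finite IP-sets), and Qiu \cite{Qiu} gave a version for each finite step. Host, Kra and Maass \cite{HKM} computed the topological complexity of nilsystems along intervals. Taking a supremum over sets of times, as in \eqref{phi}, is in the spirit of Kushnirenko's criterion \cite{Kush}.

The first section contains the tools. The main one is a stability theorem, uniform in the dimension, for polynomials modulo one on the discrete cube. In the second section we state and prove the main theorem, deduce the criterion of \cite{VZP} from it, and give examples.

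\section{The geometry of semimetrics and cubes}

\subsection{Comparison of admissible semimetrics}

A \emph{system} is an action $(T^g)_{g\in G}$ of a countable abelian group by automorphisms of a Lebesgue probability space $(X,\mu)$. Powers of $X$ carry the diagonal action. All $\sigma$-algebras are taken mod $0$, factors are identified with invariant $\sigma$-algebras, and invariant null sets are discarded without comment. Logarithms are binary.

All semimetrics and metrics below are \emph{summable and admissible}: they belong to $L^1(X^2)$ and are separable on a set of full measure. An \emph{$\eps$-partition} for $\sigma$ consists of an exceptional set of measure less than $\eps$ and $N$ cells of diameter less than $\eps$. The entropy $\Ent\eps\sigma$ is the logarithm of the least such $N$. We call $\sigma$ \emph{$\B$-measurable} if its Borel sets lie in the $\sigma$-algebra $\B$. The Borel sets of a metric generate the whole $\sigma$-algebra, since countably many balls separate points. The \emph{block semimetric} of a finite partition is $0$ inside cells and $1$ between them.

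For a finitely supported probability measure $p$ on $G$, put $\sigma_p(x,y)=\sum_gp(g)\sigma(T^gx,T^gy)$. The subscripts $p$ and $a$ will also denote the corresponding averages of other functions. The following lemma is a form of Zatitskiy's argument for the invariance of scaling entropy \cite{Zat}.

\begin{lemma}\label{comp}
Let $\sigma_1\le\sigma_2\le\dots$ be semimetrics whose Borel sets together generate $\B$, and let $\sigma$ be $\B$-measurable. For every $\alpha>0$ there are $i$, $K\ge1$, and a function $w\ge0$ with $\int w<\alpha$ such that
$$\sigma(x,y)\le w(x)+w(y)+K\sigma_i(x,y).$$
For every $\eps>0$ there are $i$ and $\delta>0$ such that $\Ent\eps{\sigma_p}\le\Ent\delta{(\sigma_i)_p}$ for all $p$.
\end{lemma}

\begin{proof}
Choose $z$ such that $v=\sigma(\cdot,z)$ is summable, and $M>0$ such that $\int(v-M)_+<\alpha/4$. Finitely many disjoint sets from $\B$ of $\sigma$-diameter less than $\alpha/4$ cover $X$ up to an arbitrarily small measure. For large $i$, approximate them in measure by $\sigma_i$-compact sets at positive $\sigma_i$-distances from each other, and intersect each set with its approximation. We can arrange that the union $E$ of the resulting sets has measure greater than $1-\alpha/(8M)$. Then $w=\alpha/4+(v-M)_++2M\,1_{X\setminus E}$ and a large $K$ satisfy the first claim.

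For the second claim take $\alpha=\eps^2/8$ and $\delta=\eps/(2K)$. Average the inequality, and add the set $\{w_p>\eps/4\}$ to the exceptional set of a $\delta$-partition for $(\sigma_i)_p$.
\end{proof}

We say that \emph{$\B$ has growth at most $L(m)+O(K(m))$} if this bound holds for $\Phi_\sigma(m,\eps)$, as $m\to\infty$, for every $\B$-measurable $\sigma$ and every $\eps$. The implied constant may depend on $\sigma$ and $\eps$. Lemma~\ref{comp} has the following consequences.
\begin{itemize}
\item A growth bound that holds for each member of an increasing sequence of $\sigma$-algebras holds for the $\sigma$-algebra they generate.
\item A lower bound for $\Phi_\sigma(m,\eps_0)$ holds for $\Phi_\rho(m,\eps)$ whenever $\rho$ is a metric and $\eps$ is small enough.
\item The growth is always $O(2^m)$, because a partition into $l$ sets has at most $l^{2^m}$ names along a cube.
\item If $\B$ is generated by eigenfunctions, then $\sup_p\Ent\eps{\sigma_p}<\infty$ for every $\B$-measurable $\sigma$, because the semimetric $|f(x)-f(y)|$ of an eigenfunction $f$ is invariant.
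\end{itemize}

\subsection{Polynomials modulo one and their entropy}

Let $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\Z$. Give $\{0,1\}^m$ the uniform measure. For $u\colon\{0,1\}^m\to\T$ put $|u|=(\E\|u\|^2)^{1/2}$; the symbol $\dist$ refers to this distance.

Fix $j\ge1$ and put $n=j+1$. In this subsection and the next, the constants $C,C_1,\dots$ depend only on $j$. Write $\omega^S=\prod_{i\in S}\omega_i$, and let $\cP_j$ be the group of functions $\sum_{|S|\le j}t_S\omega^S$ with $t_S\in\T$. This is a torus of dimension $D=\sum_{i\le j}\binom mi$. Put
$$L_j(m)=\frac{m^j\log m}{2(j-1)!}=\frac12D\log D+O(m^j).$$

We use two forms of the hypercontractive inequality \cite[Chapter 9]{OD}. First, $\E Q^4\le9^j\|Q\|_2^4$ for a real polynomial $Q$ of degree at most $j$. Second, suppose that two uniform random points of the cube have independent pairs of coordinates, each pair with correlation $\vartheta\in[0,1]$. Then both points lie in a given set of measure $b$ with probability at most $b^{2/(1+\vartheta)}$.

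For $m\ge n$, a function with values in $\T$ or $\mathbb R$ has a unique expansion
\begin{equation}\label{exp}
u(\omega)=\sum_{S\subset\{1,\dots,n\}}\omega^Su_S(\omega_{n+1},\dots,\omega_m).
\end{equation}
Here $u_S$ is an alternating sum of the restrictions of $u$ to the faces $(\omega_1,\dots,\omega_n)=1_{S'}$, $S'\subset S$. If $i\le n$ and $i\notin S$, then $u_S$ depends only on the restriction of $u$ to $\{\omega_i=0\}$, and its norm is at most $C$ times the norm of this restriction. If the restriction has degree at most $j$, then $u_S$ has degree at most $j-|S|$.

\begin{lemma}\label{lift}
There is $c_j\in(0,2^{-j-1})$ such that, for all $m$, every $P\in\cP_j$ with $|P|\le c_j$ is the reduction modulo one of a real polynomial $Q$ of degree at most $j$ with $\|Q\|_2\le2|P|$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m\le j$ every function has degree at most $j$, so we lift the values of $P$ to $[-1/2,1/2]$. Let $m\ge n$. After reflecting coordinates, we may assume that the restriction of $P$ to $\{\omega_i=0\}$ has norm at most $|P|$ for each $i\le n$. By induction, each coefficient $P_S$ in \eqref{exp} with $|S|<n$ has a real lift of degree at most $j-|S|$ and norm at most $C|P|$. The remaining coefficient is zero. Hence $P$ has a lift $Q$ of degree at most $j$ with $\|Q\|_2\le C_1|P|$.

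Pointwise, $Q^2\le\|P\|^2+4Q^4$. Therefore
$$\|Q\|_2^2\le|P|^2+4\cdot9^jC_1^2c_j^2\,\|Q\|_2^2,$$
which gives the claim if $c_j$ is small enough.
\end{proof}

\begin{corollary}\label{count}
For fixed $0<\beta\le c_j$, the ball $\{|P|\le\beta\}$ in $\cP_j$ has Haar measure $2^{-L_j(m)+O(m^j)}$, and $\cP_j$ has a $\beta$-net of cardinality at most $2^{L_j(m)+O(m^j)}$.
\end{corollary}

\begin{proof}
The passage from the monomials $\omega^S$ to the orthonormal Walsh functions $\chi_S=\prod_{i\in S}(1-2\omega_i)$ is triangular, with diagonal entries $\pm2^{-|S|}$. So an $L^2$-ball of fixed radius in the space of real polynomials has volume $D^{-D/2}2^{O(D)}$ in the coordinates $t_S$. Together with Lemma~\ref{lift}, this gives the upper bound for the measure. A nonzero polynomial with integer coefficients has a Walsh coefficient of modulus at least $2^{-j}$. Hence the real ball of radius $\beta$ maps injectively into $\cP_j$, which gives the lower bound. For the net, take a maximal $\beta$-separated set.
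\end{proof}

\subsection{The stability theorem}

Let $R\colon\{1,\dots,m\}\to\{1,\dots,n\}$ be a uniformly random map; it splits the coordinates into $n$ blocks. Let $\mathcal C_R$ be the group of $\T$-valued functions $g_1+\dots+g_n$, where $g_l$ does not depend on the coordinates of the $l$th block. Clearly, $\cP_j\subset\mathcal C_R$. Put
$$\kappa(u)=\E_R\dist^2(u,\mathcal C_R).$$

\begin{theorem}\label{stab}
For all $m$ and all $u\colon\{0,1\}^m\to\T$, we have $\dist^2(u,\cP_j)\le C\kappa(u)$.
\end{theorem}

The proof combines an estimate near $\cP_j$ with induction on the dimension. This scheme, and the use of hypercontractivity in it, come from work on low-degree testing in the Hamming distance \cite{BKSSZ,BSS,ASS}.

We need a random $n$-dimensional subcube. Let $t=(R,\omega,\omega')$, where $\omega,\omega'\in\{0,1\}^m$ are uniform and the three entries are independent. For $\eta\in\{0,1\}^n$ put
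\begin{equation}\label{mix}
\omega^\eta_i=\omega_i\ \text{ if }\eta_{R(i)}=0,\qquad \omega^\eta_i=\omega'_i\ \text{ if }\eta_{R(i)}=1.
\end{equation}
Each point $\omega^\eta$ is uniform, even for fixed $R$. For $\eta\ne\eta'$ and random $R$, the points $\omega^\eta,\omega^{\eta'}$ have independent pairs of coordinates, with a common correlation in $[0,1-1/n]$.

\begin{proof}
Write $\kappa=\kappa(u)$, $b=\dist^2(u,\cP_j)$, and $\gamma=1/(2n-1)$. First we show that
\begin{equation}\label{local}
b\le C_1(\kappa+b^{1+\gamma}).
\end{equation}
Subtracting a nearest polynomial, we may assume that $|u|^2=b$. Let $v$ be a lift of $u$ to $[-1/2,1/2]$. For every real polynomial $Q$ of degree at most $j$ we have $\|v-Q\|_2^2\ge b=\|v\|_2^2$. So $v$ is a combination of the $\chi_S$ with $|S|\ge n$.

Put $\partial v(t)=\sum_\eta(-1)^{|\eta|}v(\omega^\eta)$. For fixed $R$ we have $\partial\chi_S=\prod_l(\chi_{S_l}(\omega)-\chi_{S_l}(\omega'))$, where $S_l=S\cap R^{-1}(l)$. These functions are pairwise orthogonal, and $\|\partial\chi_S\|_2^2=2^n$ if $S$ meets every block. For $|S|\ge n$ this has probability at least $n^{-n}$. Hence $\E(\partial v)^2\ge n^{-n}b$. On the other hand, $\partial$ annihilates $\mathcal C_R$, so $\E\|\partial u\|^2\le4^n\kappa$.

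The set $E=\{|v|>2^{-n-2}\}$ has measure at most $4^{n+2}b$. If $\omega^\eta\in E$ for at most one $\eta$, then $|\partial v|\le3/4$, and so $|\partial v|\le3\|\partial u\|$. By hypercontractivity, the opposite event has probability at most $Cb^{1+\gamma}$. Since always $|\partial v|\le2^{n-1}$, inequality \eqref{local} follows. Thus there is $c>0$, depending only on $j$, such that $b\le c$ implies $b\le2C_1\kappa$.

Now we prove by induction on $m$ that $\kappa\le\kappa_0$ implies $b\le2C_1\kappa$, for a suitable constant $\kappa_0$. If $m<n$, then $b=0$. Let $m\ge n$. The restriction of a member of $\mathcal C_R$ to a half of the cube is a function of the same type. So the mean of the values of $\kappa$ for the restrictions of $u$ to $\{\omega_i=0\}$ and $\{\omega_i=1\}$ is at most $\kappa(u)$. After reflections, we may assume that the first value is at most $\kappa(u)$ for each $i\le n$.

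By induction, every coefficient $u_S$ in \eqref{exp} with $|S|<n$ lies within $C\sqrt\kappa$ of a polynomial of degree at most $j-|S|$. With probability $n^{-n}$ we have $R(i)=i$ for all $i\le n$, and then the last coefficient vanishes on $\mathcal C_R$. Hence $|u_{\{1,\dots,n\}}|\le C\sqrt\kappa$. It follows that $b\le C_2\kappa$. With $\kappa_0=c/C_2$ we get $b\le c$, and hence $b\le2C_1\kappa$.

Finally, if $\kappa>\kappa_0$, then $b\le1/4\le\kappa/(4\kappa_0)$.
\end{proof}

\subsection{Cubic measures and characters}

We recall the facts of Host--Kra theory that we need. They are proved in \cite{HK} for $G=\Z$; see \cite{BTZ} and \cite[Appendix A]{JST} for general $G$, and \cite{CFH} for the ergodic decomposition. Let $X^{[k]}=X^{\{0,1\}^k}$. Put $\mu^{[0]}=\mu$, and let $\mu^{[k+1]}$ be the relatively independent square of $\mu^{[k]}$ over the invariant sets. Write $\Av$ for the limit of averages along a F{\o}lner sequence.

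\begin{itemize}
\item[(H1)] We have $(\mu^{[k]})^{[l]}=\mu^{[k+l]}$, and for bounded $f_\eta$,
$$\int\prod_\eta f_\eta(x_\eta)\,d\mu^{[k]}=\Av_{a_k}\cdots\Av_{a_1}\int\prod_\eta f_\eta(T^{\eta\cdot a}x)\,d\mu.$$
The measure $\mu^{[k]}$ is preserved by the symmetries of the cube and by the \emph{face maps} $(x_\eta)\mapsto(T^{g+\eta\cdot b}x_\eta)$, $g\in G$, $b\in G^k$. A set invariant under all face maps has the form $\{x_0\in A\}$ with $A$ invariant.

\item[(H2)] Let $\hk fk^{2^k}$ be the above integral with $f_\eta=f$ for even $|\eta|$ and $f_\eta=\bar f$ for odd $|\eta|$. These seminorms are nondecreasing in $k\geq1$, and the integral in (H1) has modulus at most $\prod_\eta\hk{f_\eta}k$. There are factors $\cZ_0\subset\cZ_1\subset\dots$ such that $\hk fk=0$ if and only if $\E(f|\cZ_{k-1})=0$. The factor $\cZ_0$ consists of the invariant sets.

\item[(H3)] The conditional expectation $\E(f|\cZ_k)$ can be computed in any factor in which $f$ is measurable. It can also be computed separately on almost every ergodic component. (Both facts follow because $L^2(\cZ_k)$ is spanned by the functions $\E(\prod_{\eta\ne0}f_\eta(x_\eta)\,|\,x_0)$ formed with $\mu^{[k+1]}$.)

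\item[(H4)] In an ergodic system, $\cZ_k$ is an extension of $\cZ_{k-1}$ by a compact abelian group $U_k$, the \emph{structure group}. If moreover $G=\Z$, then $U_k$ is connected for $k\ge2$, and $\cZ_k$ is the whole $\sigma$-algebra if and only if the system is an inverse limit of $k$-step nilsystems.
\end{itemize}

We also use the system $(X^2,\mu\times\mu)$. Denote its cubic measures by $\nu_k$, and put
$$[f]_k=\hk{f\otimes\bar f}k^{1/2}.$$
By (H1), $[f]_k^{2^{k+1}}$ is the iterated average of $|\int\Delta_af|^2$, where $\Delta_af$ is the product of the functions $f\circ T^{\eta\cdot a}$, conjugated for odd $|\eta|$. Likewise, $\hk f{k+1}^{2^{k+1}}$ is the iterated average of $\|\E(\Delta_af|\cZ_0)\|_2^2$. Hence
\begin{equation}\label{norms}
[f]_k\le\hk f{k+1},\qquad \hk{f\otimes h}k\le[f]_k[h]_k,
\end{equation}
and the first inequality is an equality in ergodic systems.

The next three lemmas adapt standard arguments of this theory to systems that need not be ergodic.

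\begin{lemma}\label{01}
Let $\cY\supset\cZ_0$ be a factor, and let $\psi\colon X\to\T$ be such that all differences $\psi\circ T^g-\psi$ are $\cY$-measurable.

{\rm1)} There is an invariant set $A$ with $\E(e(\psi)|\cY)=e(\psi)1_A$.

{\rm2)} If $\psi$ is $\cZ_{n-1}$-measurable, then the function $\partial\psi(\bx)=\sum_\eta(-1)^{|\eta|}\psi(x_\eta)$ on $(X^{[n]},\mu^{[n]})$ is measurable with respect to the product $\cY^{[n]}$ of $2^n$ copies of $\cY$.
\end{lemma}

\begin{proof}
1) The function $h=e(-\psi)\E(e(\psi)|\cY)$ is invariant, hence $\cY$-measurable. Applying $\E(\cdot|\cY)$ to the $\cY$-measurable function $he(\psi)$ gives $h^2=h$.

2) Apply 1) to the action of the face maps, the factor $\cY^{[n]}$, and the function $\partial\psi$. The complement of the resulting set is $\{x_0\in B\}$ with $B$ invariant. Then $\hk{e(\psi)1_B}n^{2^n}=\int e(\partial\psi)1_B(x_0)\,d\mu^{[n]}=0$. Since $e(\psi)1_B$ is $\cZ_{n-1}$-measurable, $B$ is null.
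\end{proof}

\begin{definition}
Let $k\ge1$. A \emph{$k$-character} is a $\cZ_k$-measurable function $\varphi\colon X\to\T$ such that all differences $\varphi\circ T^g-\varphi$ are $\cZ_{k-1}$-measurable. Put $\nabla\varphi(x,y)=\varphi(x)-\varphi(y)$. A $k$-character is \emph{discrete} if $X$ is a countable union of invariant sets $A_i$ such that $\nabla\varphi$ is $\cZ_{k-1}(X^2)$-measurable on each $A_i\times A_i$.
\end{definition}

The $k$-characters form a group, which is closed under multiplication by indicators of invariant sets. By (H3), $\nabla\varphi$ is a $k$-character of $X^2$, and all $\cZ_{k-1}$-measurable functions are discrete $k$-characters. A $1$-character is discrete exactly when the sets $A_i$ can be chosen so that the $e(\varphi)1_{A_i}$ are eigenfunctions.

\begin{lemma}\label{gen}
The $k$-characters generate $\cZ_k$. In an ergodic system, their group modulo the $\cZ_{k-1}$-measurable functions is the dual group $\widehat U_k$.
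\end{lemma}

\begin{proof}
In the ergodic case, each $\gamma\in\widehat U_k$, evaluated at the fiber coordinate, is a $k$-character, and $\E(e(\gamma)|\cZ_{k-1})=0$ for $\gamma\neq0$. The functions $e(\gamma+\theta)$ with $\cZ_{k-1}$-measurable $\theta$ span $L^2(\cZ_k)$. So for any $k$-character $\varphi$ there is $\gamma$ with $\E(e(\varphi-\gamma)|\cZ_{k-1})\ne0$. By Lemma~\ref{01}, $\varphi-\gamma$ is $\cZ_{k-1}$-measurable.

In general, let $\mu=\int\mu_s\,ds$ be the ergodic decomposition, and let $0\ne f\in L^2(\cZ_k)$. For a set of $s$ of positive measure there is a $k$-character $\varphi_s$ of $\mu_s$ with $\operatorname{Re}\int fe(-\varphi_s)\,d\mu_s>0$. By (H3), these requirements on $e(\varphi_s)$ define a Borel subset of the measurable field of spaces $L^2(\mu_s)$. By the von Neumann selection theorem, $\varphi_s$ can be chosen measurably; put $\varphi_s=0$ for all other $s$. This gives a $k$-character $\varphi$ of $X$ such that $e(\varphi)$ is not orthogonal to $f$.
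\end{proof}

\begin{lemma}\label{edge}
For $k,n\ge1$, the $\sigma$-algebra $\cZ_k^{[n]}$ on $(X^{[n]},\mu^{[n]})$ is contained in the one generated by $\cZ_{k-1}(X^{[n]})$ and the $\cZ_k$-measurable functions of $x_0$.
\end{lemma}

\begin{proof}
Moving along the edges of the cube and using (H3) and Lemma~\ref{gen}, we see that it suffices to prove that $\nabla\varphi$ is $\cZ_{k-1}(X^{[1]},\mu^{[1]})$-measurable for every $k$-character $\varphi$. The face maps of $X^{[1]}$ commute with the diagonal action, so they preserve this factor. Apply Lemma~\ref{01}(1) to their action. The complement of the resulting set is $\{x_0\in B\}$ with $B$ invariant. Since $(\mu^{[1]})^{[k]}=\mu^{[k+1]}$, we get $\hk{e(\varphi)1_B}{k+1}=0$. Hence $B$ is null.
\end{proof}

The last lemma concerns the product measure $\mu\times\mu$, which compares different ergodic components.

\begin{lemma}\label{split}
For every $k$-character $\varphi$ there is an invariant set $B=B(\varphi)$ such that $\varphi1_{X\setminus B}$ is discrete and $[e(\varphi)1_B]_k=0$.
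\end{lemma}

\begin{proof}
Apply Lemma~\ref{01}(1) to the action of $G\times G$ on $X^2$ and the factor $\cZ_{k-1}(X^2)$. We obtain a symmetric $G\times G$-invariant set $A$ with
$$\E(e(\nabla\varphi)|\cZ_{k-1}(X^2))=e(\nabla\varphi)1_A.$$
The function $e(\nabla\varphi(x,z))1_A(x,y)1_A(y,z)$ is a product of two $\cZ_{k-1}(X^3)$-measurable functions. By (H3), taking its conditional expectation on $\cZ_{k-1}(X^3)$ multiplies it by $1_A(x,z)$. Hence $1_A(x,y)1_A(y,z)\le1_A(x,z)$ almost everywhere.

Thus almost every section $A_y$ is an invariant set with $A_y\times A_y\subset A$. Choose countably many such sections whose union has the largest possible measure, and let $B$ be the complement of this union. Then $\varphi1_{X\setminus B}$ is discrete. Almost every section is disjoint from $B$, so $A\cap(B\times B)$ is null. This means that $[e(\varphi)1_B]_k=0$.
\end{proof}

\section{The dynamics and $\eps$-entropy of averages over cubes}

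\subsection{Order, rank, and the statement of the main theorem}

\begin{definition}
The \emph{order} of a system is the least $d\ge1$ such that $[f]_d>0$ for every nonzero $f\in L^\infty$. If there is no such $d$, the order is infinite.
\end{definition}

By Wiener's lemma, $[f]_1^4$ is the sum of the squared masses of the atoms of the spectral measure of $f$. The eigenfunctions span the $L^2$ space of a factor, so order $1$ means discrete spectrum. By \eqref{norms} and Lemma~\ref{split}, in a system of order at most $d$ the factor $\cZ_d$ is the whole $\sigma$-algebra and every $d$-character is discrete.

For nontrivial ergodic systems the order is that of Host and Kra. In general it also depends on how the components vary. For instance, $(x,y)\mapsto(x,x+y)$ on $\T^2$ has order $2$, although its ergodic components are rotations.

\begin{definition}
Let the order $d$ satisfy $2\le d<\infty$. A \emph{frame} of size $s+s'$ on an invariant set $B$ of positive measure consists of $d$-characters $\varphi=(\varphi_1,\dots,\varphi_s)$ and $(d-1)$-characters $\varphi'=(\varphi'_1,\dots,\varphi'_{s'})$ such that
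$$\hk{e(q\cdot\varphi)1_B}d=0,\qquad[e(q'\cdot\varphi')1_B]_{d-1}=0$$
for all nonzero $q\in\Z^s$ and $q'\in\Z^{s'}$. The \emph{rank} $r\in\{0,1,\dots,\infty\}$ is the supremum of the sizes of frames.
\end{definition}

A frame on $B$ is also a frame on each invariant subset of $B$ of positive measure. In an ergodic system $s'=0$, because $[\cdot]_{d-1}=\hk{\cdot}d$. Then, by Lemma~\ref{gen}, $r$ is the torsion-free rank of $\widehat U_d$, that is, $r=\dim U_d$.

Below, $\asymp$ means that the ratio of the two sides lies between two positive constants for large $m$. All constants may depend on the system, on $\rho$, and on $\eps$.

\begin{theorem}\label{main}
Consider a system of order $d$, and let $\rho$ be a summable admissible metric on $X$. The following statements hold for all sufficiently small $\eps>0$.
\begin{itemize}
\item[\rm1)] If $d=1$, then $\Phi_\rho(m,\eps)$ is bounded.
\item[\rm2)] Let $2\le d<\infty$, and let $r$ be the rank. If $r<\infty$, then
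$$\Phi_\rho(m,\eps)=\frac r{2(d-2)!}\,m^{d-1}\log m+O(m^{d-1}).$$
If $r=0$, then $\Phi_\rho(m,\eps)\asymp m^{d-1}$; this case does not occur for $G=\Z$. If $r=\infty$, then $\Phi_\rho(m,\eps)\asymp m^{d-1}\log m$, and the lower limit of the ratio tends to infinity as $\eps\to0$.
\item[\rm3)] If $d=\infty$ and the factors $\cZ_k$ generate the whole $\sigma$-algebra, then $\Phi_\rho(m,\eps)$ is bounded by a polynomial in $m$, but $\liminf_m\log\Phi_\rho(m,\eps)/\log m$ tends to infinity as $\eps\to0$.
\item[\rm4)] In the remaining case, $\Phi_\rho(m,\eps)\asymp2^m$.
\end{itemize}
The upper bounds hold for all summable admissible semimetrics and all $\eps$.
\end{theorem}

Comparing the cases gives a criterion for each order.

\begin{corollary}\label{crit}
For an automorphism $T$ and $d\ge1$, the following conditions are equivalent:
\begin{itemize}
\item[\rm1)] $T$ has order at most $d$. (For $d=1$ this means that the spectrum is discrete. For ergodic $T$ it means that $T$ is an inverse limit of $d$-step nilsystems.)
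\item[\rm2)] For every semimetric $\rho$ and every $\eps$, we have $\Phi_\rho(m,\eps)=O(m^{d-1}\log m)$, with $O(1)$ in place of this bound if $d=1$.
\item[\rm3)] For some metric $\rho$ and every $\eps$,
$$\liminf_{m\to\infty}\frac{\Phi_\rho(m,\eps)}{m^d\log m}<\frac1{2(d-1)!}.$$
\end{itemize}
\end{corollary}

The constant in 3) is sharp for every $d$; see Section~\ref{examples}.

\subsection{Proof of the main theorem; the upper bounds}

The upper bounds in cases 1) and 4) were noted after Lemma~\ref{comp}. For the others we adjoin characters one at a time. The point is that, once information of lower order is fixed, the values of a character along a cube are approximately determined up to adding a polynomial. For $\varphi\colon X\to\T$ and $a\in G^m$ put
$$\sigma^\varphi(x,x')=\|\varphi(x)-\varphi(x')\|,\qquad u_{x,x'}(\omega)=\varphi(T^{\omega\cdot a}x)-\varphi(T^{\omega\cdot a}x').$$

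The next two statements are proved under the following hypothesis, which Corollary~\ref{zk} then verifies for all $j\geq1$ by induction:
\begin{itemize}
\item[$(*_j)$] in every system, $\cZ_{j-1}$ has growth $O(m^j)$.
\end{itemize}

\begin{statement}\label{key}
Let $\varphi$ be a $k$-character. Suppose that either $j=k$, or $j=k-1\ge1$ and $\varphi$ is discrete. Assume $(*_j)$. Then for every $\beta>0$ there are a $\cZ_{k-1}$-measurable block semimetric $\tau$ and numbers $\delta,C>0$ with the following property. For all $m\geq1$ and $a\in G^m$, one can cover $X$ up to measure $\beta$ by at most $2^{Cm^j}$ disjoint sets so that
$$\dist(u_{x,x'},\cP_j)<\beta$$
whenever $x,x'$ lie in the same set and $\tau_a(x,x')<\delta$.
\end{statement}

\begin{proof}
Put $n=j+1$. We first construct a measure $\lambda$ on pairs $(\bx,\by)$ with the following properties:
\begin{itemize}
\item[(a)] $\bx\in X^{[n]}$ has law $\mu^{[n]}$, its coordinate $x_0$ is independent of $\by$, and $\lambda$ is preserved by the face maps acting on $\bx$ and $\by$ simultaneously;
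\item[(b)] $\partial\varphi(\bx)$ is measurable with respect to $\by$ and the $\cZ_{k-1}^{[n]}$-measurable functions of $\bx$.
\end{itemize}
If $j=k$, let $\by$ range over a single point, and apply Lemma~\ref{01}(2) with $\cY=\cZ_{k-1}$.

Let $j=k-1$. The sets $A_i$ from the definition of discreteness may be taken disjoint, and finitely many of them cover $X$ up to measure $\beta/2$. Treating these separately, we may assume that $\nabla\varphi$ is $\cZ_{n-1}(X^2)$-measurable. Take $\lambda=\nu_n$; then (a) follows from (H1). The invariant functions on $X^2$ are spanned by products of eigenfunctions, and eigenfunctions are $\cZ_1$-measurable by \eqref{norms} and Wiener's lemma. So $\cY=\cZ_{k-1}\otimes\cZ_{k-1}$ contains $\cZ_0(X^2)$, and (b) follows from Lemma~\ref{01}(2) applied to $\nabla\varphi$.

Fix a small $\alpha>0$. By (b), there are a finite $\cZ_{k-1}$-measurable partition $\xi$ and a $\T$-valued function $F(\bx,\by)$, depending on $\bx$ only through the $\xi$-cells of its coordinates, such that
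$$\int E\,d\lambda<\alpha^2,\qquad\text{where }E(\bx,\by)=\|\partial\varphi(\bx)-F(\bx,\by)\|^2.$$
Let $\hat\tau$ be the block semimetric of the partition $\xi^{[n]}$ of $X^{[n]}$. It is measurable with respect to $\cZ_{j-1}(X^{[n]})$ and the $\cZ_{k-1}$-measurable functions of $x_0$. This follows from (H3) if $j=k$, and from Lemma~\ref{edge} if $j=k-1$. So Lemma~\ref{comp} gives
\begin{equation}\label{dom}
\hat\tau(\bx,\bx')\le w(\bx)+w(\bx')+K\tau(x_0,x_0')+K\zeta(\bx,\bx'),\qquad\int w<\alpha^2,
\end{equation}
where $\tau$ and $\zeta$ are block semimetrics measurable with respect to $\cZ_{k-1}$ and $\cZ_{j-1}(X^{[n]})$, respectively. Put $\delta=\alpha/K$. None of these choices depends on $m$ or $a$.

Now fix $a\in G^m$. For $t$ as in \eqref{mix}, let $S_t$ apply $T^{\omega^\eta\cdot a}$ to the coordinates with index $\eta$. This is a face map, since
$$\omega^\eta\cdot a=\omega\cdot a+\sum_l\eta_l\sum_{R(i)=l}(\omega_i'-\omega_i)a_i.$$
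Hence $\bar E=\E_t\,E\circ S_t$ has integral less than $\alpha^2$. By $(*_j)$ for the system $X^{[n]}$, the semimetric $\zeta_a$ has a $\delta$-partition with at most $2^{Cm^j}$ cells. Call $(\bx,\by)$ \emph{good} if $\bar E(\bx,\by)<\alpha$, $w_a(\bx)<\alpha$, and $\bx$ lies in one of these cells. The good pairs have measure at least $1-3\alpha$.

By (a), we can fix $\by$ such that, conditionally on $\by$, the point $x_0$ has law $\mu$ and the pair is good with probability at least $1-3\alpha$. For each cell, take the points $\bx$ in it for which $(\bx,\by)$ is good, and project them to the coordinate $x_0$. With Borel versions of all functions and cells, the projections are analytic sets, hence measurable. They cover $X$ up to measure $3\alpha$. Make them disjoint.

Let $x,x'$ lie in one of these sets, with $\tau_a(x,x')<\delta$. Choose good preimages $\bx,\bx'$ in the same cell. By \eqref{dom}, $\hat\tau_a(\bx,\bx')<4\alpha$. Each $\omega^\eta$ is uniform, so $F(S_t(\bx,\by))=F(S_t(\bx',\by))$ outside a set of $t$ of probability at most $2^{n+2}\alpha$. Therefore
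$$\E_t\Big\|\sum_\eta(-1)^{|\eta|}u_{x_\eta,x'_\eta}(\omega^\eta)\Big\|^2
=\E_t\|\partial\varphi(S_t\bx)-\partial\varphi(S_t\bx')\|^2\le3(2+2^n)\alpha.$$
The term with $\eta=0$ is $u_{x,x'}(\omega)$. For fixed $R$ and $\omega'$, a term with $\eta_l=1$ does not depend on the $l$th block of coordinates of $\omega$. So the sum of the other terms belongs to $\mathcal C_R$, and $\kappa(u_{x,x'})\le3(2+2^n)\alpha$. For small $\alpha$, Theorem~\ref{stab} completes the proof.
\end{proof}

\begin{lemma}\label{adjoin}
Under the assumptions of Proposition~\ref{key}, let $\B\supset\cZ_{k-1}$ be a $\sigma$-algebra, and let $\sigma$ be measurable with respect to $\B$ and $\varphi$. For every $\eps$ there are a $\B$-measurable semimetric $\sigma'$ and $\delta>0$ such that
$$\Phi_\sigma(m,\eps)\le\Phi_{\sigma'}(m,\delta)+L_j(m)+O(m^j).$$
If $q\varphi$ is $\B$-measurable for some integer $q\ge1$, the term $L_j(m)$ can be omitted.
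\end{lemma}

\begin{proof}
By Lemma~\ref{comp} we may assume that $\sigma=\sigma_0+\sigma^\varphi$, where $\sigma_0$ is $\B$-measurable. Apply Proposition~\ref{key} with a small $\beta$, decrease $\delta$ so that $\delta<\beta^2$, and put $\sigma'=\sigma_0+\tau$. Intersect the sets given by the proposition with the cells of a $\delta$-partition for $\sigma'_a$, and fix a point $x^*$ in each nonempty intersection. For $x$ in this intersection, $u_{x,x^*}$ lies within $2\beta$ of a point of the $\beta$-net from Corollary~\ref{count}. Subdivide according to the first such point. The resulting sets have $\sigma_a$-diameter at most $\delta+4\beta$ and cover $X$ up to measure $\delta+\beta$. This proves the first claim.

If $q\varphi$ is $\B$-measurable, add $\sigma^{q\varphi}$ to $\sigma'$. Then $|qu_{x,x^*}|<\beta$. Take $P\in\cP_j$ within $\beta$ of $u_{x,x^*}$, so that $|qP|\le2q\beta$. For small $\beta$, Lemma~\ref{lift} gives a real lift $Q$ of $qP$ with $\|Q\|_2\le4q\beta$. The polynomial $P'=P-Q/q\in\cP_j$ satisfies $qP'=0$ and lies within $5\beta$ of $u_{x,x^*}$. So we can use the $q^D$ polynomials annihilated by $q$ in place of the net.
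\end{proof}

\begin{corollary}\label{zk}
In every system, $\cZ_k$ has growth $O(m^k\log m)$. In particular, $(*_j)$ holds for all $j\ge1$. The $\sigma$-algebra $\mathcal D_k$ generated by the discrete $k$-characters has growth $O(m^{k-1}\log m)$.
\end{corollary}

\begin{proof}
The $\sigma$-algebras $\cZ_0$ and $\mathcal D_1$ are generated by eigenfunctions and have bounded growth. The bound for $\cZ_{k-1}$ implies $(*_k)$. Then, by Lemma~\ref{adjoin} with $j=k$, adjoining finitely many $k$-characters to $\cZ_{k-1}$ gives growth $O(m^k\log m)$. By Lemma~\ref{gen} and separability, countably many $k$-characters generate $\cZ_k$, so Lemma~\ref{comp} completes the induction. For $\mathcal D_k$ with $k\ge2$, argue in the same way with $j=k-1$.
\end{proof}

Together with Lemma~\ref{comp}, this gives the upper bound in case 3). In case 2), $\mathcal D_d$ is the whole $\sigma$-algebra, so the growth is $O(m^{d-1}\log m)$ for every rank.

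It remains to obtain the exact coefficient when $r<\infty$. Call a frame on $B$ \emph{maximal} if no invariant subset of $B$ of positive measure carries a larger frame. By exhaustion, $X$ is a countable disjoint union of invariant sets with maximal frames. Finitely many of them cover $X$ up to measure $\eps/2$, and the numbers of cells needed for these sets simply add up. So we may assume that $X$ itself carries a maximal frame $(\varphi,\varphi')$, with $s+s'\le r$.

Start with $\mathcal D_{d-1}$, which contains $\cZ_{d-2}$ and has growth $O(m^{d-1})$. Adjoin $\varphi'_1,\dots,\varphi'_{s'}$, using Lemma~\ref{adjoin} with $k=j=d-1$. The resulting $\sigma$-algebra $\B$ has growth at most $s'L_{d-1}(m)+O(m^{d-1})$.

Let $\theta$ be any $(d-1)$-character. The sets $B(q_0\theta+q'\cdot\varphi')$ of Lemma~\ref{split}, where $q_0\ge1$ and $q'\in\Z^{s'}$, have null intersection, since on this intersection $\theta$ could be added to the frame. So their complements $A$ cover $X$, and for each of them $q_0\theta1_A$ is $\B$-measurable. Hence $\cZ_{d-1}$ is generated by $\B$ and countably many $(d-1)$-characters that have $\B$-measurable multiples. By the second part of Lemma~\ref{adjoin}, $\cZ_{d-1}$ also has growth at most $s'L_{d-1}(m)+O(m^{d-1})$.

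All $d$-characters are discrete, so we can continue with $k=d$ and $j=d-1$. Adjoining $\varphi_1,\dots,\varphi_s$ to $\cZ_{d-1}$ gives a $\sigma$-algebra $\B'$ of growth at most $(s+s')L_{d-1}(m)+O(m^{d-1})$. Let $\theta$ be any $d$-character. Apply Lemma~\ref{01}(1) with $\cY=\cZ_{d-1}$ to the functions $q_0\theta+q\cdot\varphi$, $q_0\ge1$. By maximality the resulting sets $A$ cover $X$, and for each of them $q_0\theta1_A$ is $\B'$-measurable. As before, the whole $\sigma$-algebra $\cZ_d$ has growth at most $rL_{d-1}(m)+O(m^{d-1})$, as required.

\subsection{Proof of the lower bounds}

By Lemma~\ref{comp}, it suffices to prove each lower bound for one semimetric and one $\eps$. We use the following observation: if $N$ disjoint sets have total measure at least $b$, then two independent points lie in the same set with probability at least $b^2/N$.

\begin{statement}\label{soft}
If the order is greater than $k\ge1$, then $\Phi_\sigma(m,\eps)\ge cm^k$ for some $\sigma$, some $\eps,c>0$, and all large $m$. If the factors $\cZ_k$ do not generate the whole $\sigma$-algebra, the same holds with $c2^m$.
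\end{statement}

\begin{proof}
In the first case take $f\ne0$ with $|f|\le1$ and $[f]_k=0$, and put $\Omega=\{\omega\in\{0,1\}^m:|\omega|=k\}$. In the second case take $f\ne0$ with $|f|\le1$ orthogonal to all $L^2(\cZ_k)$, so that $[f]_m=0$ for all $m$, and put $\Omega=\{0,1\}^m$. Let $M=|\Omega|$ and $h=\operatorname{Re}(f\otimes\bar f)$, and consider the random variables $h_\omega=h(x_\omega,y_\omega)$ under $\nu_m$.

The product of the $h_\omega$ over any nonempty subset of $\Omega$ has mean zero. In the second case this follows directly from (H2). In the first case we may assume that the subset contains $(1,\dots,1,0,\dots,0)$. Apply (H1) to $\nu_m=\nu_k^{[m-k]}$. The mean becomes an average of integrals of product functions with respect to $\nu_k$. In each of them the factor at the vertex $(1,\dots,1)$ is exactly $h$, since no other point of $\Omega$ begins with $k$ ones. These integrals vanish, because $\hk hk=0$.

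We now use the usual exponential estimate for multiplicative systems. The inequality $e^{th_\omega}\le\cosh t+h_\omega\sinh t$ gives
$$\int\exp\Big(t\sum_{\omega\in\Omega}h_\omega\Big)d\nu_m\le e^{Mt^2/2}.$$
The same holds for all reflections of $\Omega$. By convexity, the sum can therefore be replaced by $M2^{-m}\sum_{\omega\in\{0,1\}^m}h_\omega$. So, by (H1), for each $t$ there is $a\in G^m$ with $\int e^{tMh_a}\,d\mu^2\le2e^{Mt^2/2}$.

Take $t=\eps=\frac14\int|f|^2$ and $\sigma(x,y)=|f(x)-f(y)|$. The set $A=\{(|f|^2)_a\ge2t\}$ has measure at least $2t$, and $h(x,y)\ge|f(x)|^2-\sigma(x,y)$. Consider an $\eps$-partition for $\sigma_a$ with $N$ cells. Their intersections with $A$ have total measure at least $t$, and $h_a\ge t$ on the square of each intersection. Hence $t^2e^{Mt^2}/N\le2e^{Mt^2/2}$, and the claim follows.
\end{proof}

This gives the lower bounds in cases 3) and 4), and the lower bound $cm^{d-1}$ in case 2). The logarithm comes from the symmetries of a frame.

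\begin{statement}\label{hard}
If a system of order $d$ has a frame of size $l\geq1$, then $\Phi_\sigma(m,\eps)\ge lL_{d-1}(m)-O(m^{d-1})$ for some $\sigma$ and $\eps$.
\end{statement}

\begin{proof}
An $\eps\mu(B)$-partition of $X$ induces an $\eps$-partition of an invariant set $B$ with the normalized measure. So we may assume that $(\varphi,\varphi')$ is a frame on all of $X$. Put $j=d-1$ and let $m\ge j$.

We begin with a general remark. Let $V$ be an automorphism of a system that commutes with the action, and suppose that $\hk{F\circ V-F}j=0$ for all $F$ in a family of bounded functions spanning $L^2$. By (H2), applying $V$ at one vertex preserves $\mu^{[j]}$. This transformation commutes with the diagonal action, so it induces an automorphism of $(\mu^{[j]})^{[m-j]}$. Thus applying $V$ at all vertices of a face of codimension $j$ preserves $\mu^{[m]}$. Note also that $\cP_j$ is generated by the functions that are constant on such a face and zero outside it.

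Consider, under $\nu_m$, the random functions on the cube
$$u_i(\omega)=\nabla\varphi_i(x_\omega,y_\omega),\qquad u_i'(\omega)=\nabla\varphi'_i(x_\omega,y_\omega).$$
By the definition of a frame, $\nabla\varphi'$ is uniform on $\T^{s'}$ and independent of $\cZ_{j-1}(X^2)$. Together they generate a factor of $X^2$ that is a skew product with fiber $\T^{s'}$. The remark applies to the rotations of this fiber. So the law of $u'$ is invariant under translations by $\cP_j^{s'}$.

Similarly, $\cZ_{d-1}$ and $\varphi$ generate a factor $Y$ of $X$ that is a skew product with fiber $\T^s$. If $V$ is a rotation of the fiber and $f,h\in L^\infty(Y)$, then $\hk{f\circ V-f}d=0$. By \eqref{norms}, $\hk{(f\circ V-f)\otimes h}j=0$. So the remark applies to $V\times\mathrm{id}$ on $Y^2$. This map fixes $\nabla\varphi'$. Hence the joint law of $(u,u')$ is invariant under translations of $u$ by $\cP_j^s$.

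Let $v$ be the Haar measure of the ball of radius $c_j$ in $\cP_j$. For any fixed function $u_0$, the set $\{P:|u_0+P|<c_j/2\}$ has Haar measure at most $v$. Averaging first over the translations of $u$ and then over those of $u'$, we see that all $l$ functions have norm less than $c_j/2$ with probability at most $v^l$.

By the Stone--Weierstrass theorem, formula (H1) extends to continuous functions of $(u,u')$. Apply it to a function with values in $[0,1]$ that equals $1$ when all the norms are at most $c_j/4$ and vanishes when one of them is at least $c_j/2$. Put $\sigma=\sum_i\sigma^{\varphi_i}+\sum_i\sigma^{\varphi'_i}$ and $\eps=c_j^2/16$. Since $|u_0|^2\le\E\|u_0\|$, we obtain $a\in G^m$ with $\mu^2\{\sigma_a<\eps\}\le2v^l$. Thus every $\eps$-partition for $\sigma_a$ has at least $(1-\eps)^2/(2v^l)$ cells. It remains to apply Corollary~\ref{count}.
\end{proof}

This proves the remaining lower bounds in case 2), for both finite and infinite rank.

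Finally, we show that $r\ge1$ when $G=\Z$. For $k\ge2$ the groups $\widehat U_k$ of the ergodic components are torsion-free by (H4). By Lemma~\ref{gen} and (H3), a $k$-character with a $\cZ_{k-1}$-measurable nonzero multiple is therefore itself $\cZ_{k-1}$-measurable.

Suppose that $r=0$, so that the empty frame is maximal. As shown in the previous subsection, $\cZ_d$ is then generated by $d$-characters with $\cZ_{d-1}$-measurable multiples. Hence $\cZ_d=\cZ_{d-1}$. Also, by Lemma~\ref{split} and maximality, $\cZ_{d-1}$ is generated by $(d-1)$-characters $\theta$ that have a discrete multiple $q\theta$, $q\geq1$. Every such $\theta$ is discrete. For $d\ge3$, apply the preceding paragraph to the characters $1_{A_i\times A_i}\nabla\theta$ of $X^2$. For $d=2$, the function $q(\theta\circ T-\theta)$ takes countably many values, hence so does the invariant function $\theta\circ T-\theta$.

So $\mathcal D_{d-1}$ is the whole $\sigma$-algebra, and the growth is $O(m^{d-2}\log m)$ by Corollary~\ref{zk}. This contradicts Proposition~\ref{soft} with $k=d-1$. Theorem~\ref{main} is proved. \qed

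\subsection{Further remarks}

\subsubsection{Relation to ordinary averages}

The following estimate is close to the monotonicity arguments for scaling entropy (see \cite{VVZ}). Let $p_n$ be the uniform measures on the sets $F_n$ of a F{\o}lner sequence.

\begin{statement}\label{folner}
For every semimetric $\rho$ and $\eps\in(0,1)$ there is $\delta>0$ such that
$$\sup_m\Phi_\rho(m,\eps)\le\liminf_n\Ent\delta{\rho_{p_n}}.$$
\end{statement}

\begin{proof}
By Lemma~\ref{comp}, we may replace $\rho$ by $\min(\rho,1)$. Put $\delta=\eps^2/7$ and fix $a$. For large $n$, the F{\o}lner property gives $(\rho_a)_{p_n}\le\rho_{p_n}+\delta$. Take a $\delta$-partition for $\rho_{p_n}$ with $N$ cells and exceptional set $X_0$. Choose a point in each cell, and let $c(x)$ be the point chosen in the cell of $x$. For some $g\in F_n$,
$$\int_{X\setminus X_0}\rho_a(T^gx,T^gc(x))\,d\mu\le2\delta.$$
So $N$ balls of $\rho_a$-radius $\eps/3$ cover $X$ up to measure $\delta+6\delta/\eps<\eps$.
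\end{proof}

If the ordinary averages of one metric have bounded $\eps$-entropies for all $\eps$, then $\Phi_\rho$ is bounded, and the spectrum is discrete by Theorem~\ref{main}. Conversely, discrete spectrum gives bounded entropy for all averages of all semimetrics, as noted after Lemma~\ref{comp}. Thus the criterion of \cite{VZP} is the case of order one.

\subsubsection{Examples}\label{examples}

For irrational $\alpha$ and $d\ge2$, the skew shift
$$(x_1,\dots,x_d)\mapsto(x_1+\alpha,\ x_2+x_1,\ \dots,\ x_d+x_{d-1})$$
of $\T^d$ is ergodic, and $\cZ_k$ is generated by the first $k$ coordinates. It has order $d$ and rank $1$. Hence the constants in Corollary~\ref{crit} are sharp. A product of $r\le\infty$ such shifts, whose values of $\alpha$ are rationally independent together with $1$, has order $d$ and rank $r$. A similar product of shifts of all dimensions belongs to case 3) of Theorem~\ref{main}. Every nontrivial weakly mixing system belongs to case 4), however slowly the entropy of its ordinary averages grows.

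Rank zero occurs for $G=\bigoplus_1^\infty\Z/2\Z$. Let $G$ act by translations on the compact group $X$ of polynomial functions $G\to\Z/2\Z$ of degree at most $d-1$, with Haar measure. Put $D=\sum_{i<d}\binom mi$. Each function $\omega\mapsto x(g+\omega\cdot a)$ is one of the $2^D$ polynomials of degree at most $d-1$ on the cube. So the growth is $O(m^{d-1})$ by Lemma~\ref{comp}. If $a$ consists of distinct basis vectors, then all these polynomials are equally likely, and any two of them differ on a fraction at least $2^{1-d}$ of the cube. Hence $\Phi_\rho(m,\eps)\asymp m^{d-1}$ for small $\eps$, and the system has order $d$ and rank $0$.

\end{document}
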